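# Exact magnon exponents in two-dimensional ferromagnets with logarithmically correlated spin stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling of the magnon frequencies in two dimensions when the local spin stiffness is a positive function of a logarithmically correlated Gaussian field. For this effective theory of weakly frustrated Heisenberg ferromagnets, a recent one-loop calculation gave a dynamical exponent $z=2+\lambda$, with a coupling $\lambda$ that runs into a Landau pole. We prove a variational formula valid at any disorder strength. For a log-normal stiffness of fixed mean, $z=2+\lambda$ is exact, with the bare coupling, up to $\lambda=1/2$. Beyond this point the lowest magnon localizes and $z=\lambda+2\sqrt{2\lambda}$. Below the transition, the excited levels obey a second law, $\omega_n/\omega_1\sim n^{(1+\sqrt{1-2\lambda})/2}$. No model in the class has, within a sample, the power-law divergent density of states suggested by $z>2$.

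*Introduction.* The long-wavelength magnons of a ferromagnet are normally described by a single stiffness constant, which gives a dynamical exponent $z=2$ [1]. In two dimensions this description is fragile, because frustrated bonds distort the ground state over long distances [2]. Spin-wave spectra of the Heisenberg model with dilute antiferromagnetic bonds indeed show $z>2$ at accessible sizes [3].

Niedda, Coraggio, Bracci Testasecca, and Scardicchio [4] attributed this softening to logarithmic correlations of the local stiffness, which they measured numerically. Their one-loop renormalization group (RG) gives $z=2+\lambda(\ell)$, with $d\lambda/d\ell=4\lambda^2$, from which they inferred a density of states $\varrho(\omega)\sim\omega^{2/z-1}$. The flow ends at a Landau pole, so the infrared spectrum was left undetermined.

Related rigorous results concern transport in log-normal media, where Keller–Dykhne duality [5] applies. Biskup, Ding, and Goswami [6] proved that resistances are subpolynomial at any disorder strength, and Ding and Wang [7] proved their tightness at weak disorder. The closest result is due to Armstrong, Bou-Rabee, and Kuusi [8]. They obtain the exact homogenized coefficient, $\rho_sL^{-\lambda}$ in our notation. At sufficiently weak disorder they also prove a homogenization estimate, which already points to $z=2+\lambda$ for the lowest mode. The diffusions studied in these works, and the dynamical freezing of Ref. [9], weight space by the conductivity. Magnons weight it uniformly, and have a different spectrum.

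In this Letter we compute the exponent of every magnon level, at every disorder strength, without assuming log-normal statistics or self-duality. We show that counting magnons is equivalent to counting regions of low coarse-grained stiffness, and then count these regions. All proofs are given in the *End Matter*.

*The model.* The magnon frequencies $0=\omega_0<\omega_1\le\omega_2\le\dots$ of the effective action of Ref. [4] solve

$$-\nabla\cdot(\rho(x)\nabla\phi_n)=\omega_n\phi_n .\tag{1}$$

We work on a torus whose side $L$ is a power of two, in units of the microscopic length, and set $\ell=\ln L$. The disorder is regularized by writing it as a sum over scales:

$$h_r(x)=\int_{\max(r,1)\le u\le L}\kappa\!\left(\frac{x-y}{u}\right)W(d^2y,du),\qquad h=h_1 .\tag{2}$$

Here $W$ is white noise of intensity $d^2y\,du/u^3$. The kernel $\kappa$ is smooth, radial, supported in $|x|\le1/4$, and satisfies $\int\kappa^2=1$. The covariance of $h$ is $\ln(L/|x-x'|)+O(1)$ for $|x-x'|\ge1$, and $h_r$ is the field coarse grained to the scale $r$.

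In Ref. [4], $\rho=\rho_s+g\sigma$ with $\sigma=h/\sqrt{2\pi}$. Equivalently, $\rho=\rho_s(1+\gamma h)$, where $\gamma=\sqrt{2\lambda}$ and $\lambda=g^2/4\pi\rho_s^2$ is the bare coupling. Since $\min h\simeq-2\ell$, this stiffness becomes negative somewhere at $\ell\sim\lambda^{-1/2}$, well before the Landau pole at $\ell=1/4\lambda$. The spectrum is then unbounded below, so a nonperturbative treatment requires a positive stiffness. We allow any smooth $\rho>0$ such that

$$\ln[\rho(x)/\rho_s]=\ell\,\Phi\big(h(x)/\ell\big)+o(\ell)\tag{3}$$

uniformly in $x$, where $\Phi$ is an arbitrary continuous function. Throughout, $o(\cdot)$ refers to convergence in probability as $L\to\infty$.

Our main example is

$$\rho=\rho_s\,e^{\gamma h-\lambda\ell},\qquad\Phi(a)=\gamma a-\lambda .\tag{4}$$

Its mean is $\rho_s$, and its covariance agrees with that of Ref. [4] to first order in $g^2$.

A formal argument, which is not used in the proofs, motivates this choice. All vertices $\sigma^k|\nabla\phi|^2$ are marginal, so the RG acts on a function $\rho(\sigma)$. The tadpole and exchange diagrams give

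$$\partial_\ell\rho=\frac1{4\pi}\left(\rho''-\frac{\rho'^2}{\rho}\right),\tag{5}$$

in line with the RG for random permeabilities [10]. For $\rho=\rho_s+g\sigma$, the terms of order $\sigma^0$ and $\sigma^1$ reproduce the two flow equations of Ref. [4], but all higher powers are generated as well. An exponential keeps its shape under (5), and its $\lambda$ does not run.

*Stiffness of a block.* Bisect the torus repeatedly into dyadic squares of side $r=L,L/2,\dots$, including sides below one. A *brick* $R$ of width $r$ consists of three such squares in a row or a column, with all fields extended periodically. Let $G_\parallel$ be the minimum of $\int_R\rho|\nabla\theta|^2$ for a unit twist between its short sides. Let $G_\perp$ be the same quantity for its long sides. These are the electrical conductances of $R$ with local conductivity $\rho$.

We set $\rho_s=1$ and define

$$\rho_r(x)=L^{\Phi(h_r(x)/\ell)} .\tag{6}$$

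Uniformly over all bricks of all widths,

$$G_\parallel\ge L^{-o(1)}\rho_r(x_R),\qquad G_\perp\le L^{o(1)}\rho_r(x_R),\tag{7}$$

where $x_R$ is the center of $R$. Uniformity matters because the spectrum is controlled by rare regions.

The global stiffness $\Upsilon$, defined as the conductance of the $L\times L$ square, lies between a $G_\parallel$ and a $G_\perp$ of width $L$. Since $h_L=0$,

$$\Upsilon=L^{\Phi(0)+o(1)} .\tag{8}$$

*Exact spectrum.* Assign to a square $Q$ of side $r$ and center $x_Q$ the frequency $\Omega_Q=\rho_r(x_Q)/r^2$. We call $Q$ *soft* at frequency $\omega$ if $\Omega_Q\le\omega$. Let $\mathcal S(\omega)$ be the number of soft squares, and $\mathcal N(\omega)$ the number of positive eigenvalues not exceeding $\omega$. For any $\epsilon>0$, and for $\omega$ below any fixed power of $L$, Eq. (7) implies

$$\frac{\mathcal S(L^{-\epsilon}\omega)}{C\ell}\le\mathcal N(\omega)\le C\ell\,\mathcal S(L^{\epsilon}\omega)\tag{9}$$

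with probability tending to one.

A generation of $L^\tau$ squares has $r^2=L^{2-\tau}$. In it, $h_r$ has variance $\bar\tau\ell/2$, where $\bar\tau=\min(\tau,2)$. For $|a|<\bar\tau$, about $L^{D}$ of these squares have $h_r\simeq a\ell$, with

$$D(\tau,a)=\tau-a^2/\bar\tau ,\tag{10}$$

as for the level sets of the free field [11]. Their frequency is $L^{\tau-2+\Phi(a)}$. The first generation that contains $L^\nu$ of them is

$$\tau_\nu(a)=\max\left\{\frac\nu2+\sqrt{\frac{\nu^2}4+a^2},\ \nu+\frac{a^2}2\right\}.\tag{11}$$

Optimizing over $a$ gives our main result. *For every stiffness of the form (3), and every sequence $n=n(L)\ge1$ with $\ln n/\ln L\to\nu\in[0,\infty)$,*

$$\omega_n=L^{-z(\nu)+o(1)},\qquad z(\nu)=\max_{|a|\le2}\big[2-\tau_\nu(a)-\Phi(a)\big].\tag{12}$$

The dynamical exponent is defined, as in Ref. [4], by the size dependence of $\omega_n$ at fixed $n$. It equals

$$z=z(0)=\max_{|a|\le2}\big[2-|a|-\Phi(a)\big].\tag{13}$$

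*If the maximizer $a_*$ in (13) is unique, the lowest mode occupies an area $L^{2-|a_*|+o(1)}$.* Precisely, fix $\delta>0$ and normalize $\phi_1$. Some set of area at most $L^{2-|a_*|+\delta}$ carries a fraction $1-o(1)$ of $\int|\phi_1|^2$. Every set of area at most $L^{2-|a_*|-\delta}$ carries a fraction $o(1)$.

One consequence is independent of $\Phi$. Since $1/2\le\partial_\nu\tau_\nu\le1$, any two levels $n\ge n'$ covered by (12) satisfy

$$L^{-o(1)}\,(n/n')^{1/2}\le\omega_n/\omega_{n'}\le L^{o(1)}\,(n/n') .\tag{14}$$

A density of states $\omega^{2/z-1}$ would require $\omega_n/\omega_{n'}\sim(n/n')^{z/2}$. For $z>2$, this is impossible over any frequency window spanning a power of $L$.

*Log-normal stiffness.* For the model (4), Eq. (8) gives $\Upsilon=L^{-\lambda+o(1)}$, as expected from duality [5,6,8]. Equation (13) gives

$$z=\begin{cases}2+\lambda, & \lambda\le1/2,\\ \lambda+2\sqrt{2\lambda}, & \lambda\ge1/2.\end{cases}\tag{15}$$

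Up to $\lambda=1/2$, the one-loop relation is therefore exact with the bare coupling, and there is no Landau pole. At $\lambda=1/2$ the maximizer jumps from $a_*=0$ to $a_*=-2$, and the area of the lowest mode drops from $L^{2-o(1)}$ to $L^{o(1)}$. The global stiffness exponent is analytic across this transition.

For excited levels, the function maximized in (12) is concave. When $\lambda<1/2$, the first branch of (11) gives a stationary point at $a=-\gamma\nu/(2\sqrt{1-\gamma^2})$. This point belongs to that branch if $\nu\le\nu_1$, where

$$\zeta=1+\sqrt{1-2\lambda},\qquad\nu_1=4(\zeta-1)/\zeta .\tag{16}$$

For $\nu_1\le\nu\le2-\lambda$, the maximum is at the junction of the two branches, $a=-\sqrt{4-2\nu}$. Hence

$$z(\nu)=\begin{cases}2+\lambda-\zeta\nu/2, & 0\le\nu\le\nu_1,\\ \lambda+2\sqrt{\lambda(2-\nu)}, & \nu_1\le\nu\le2-\lambda.\end{cases}\tag{17}$$

When $\lambda\ge1/2$, the first regime is absent and the second starts at $\nu=0$. Levels with $\nu>2-\lambda$ come from squares smaller than the microscopic length, and obey Weyl's law, $dz/d\nu=-1$.

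At weak disorder $\nu_1=2-\lambda+O(\lambda^2)$, so the first regime covers nearly the whole range $0\le\nu\le2$. In it,

$$\mathcal N(\omega)=L^{o(1)}(\omega/\omega_1)^{2/\zeta},\qquad\zeta<2<z .\tag{18}$$

Two exponents are thus needed. The bottom of the spectrum falls with $L$ faster than in a clean magnet. Within one sample, however, the density of states *decreases* toward low frequency, because soft regions supply additional levels at intermediate frequencies.

*Discussion.* Equations (8) and (13) separate two origins of $z>2$. One is a typical stiffness that decays as a power of $L$, that is, $\Phi(0)<0$. The other is trapping in rare regions. The relation $\theta_{\rm st}=2-z$ of Ref. [4], where $\Upsilon\sim L^{\theta_{\rm st}}$, holds if and only if $\Phi(a)\ge\Phi(0)-|a|$ for all $|a|\le2$.

The leading-order covariance does not fix the infrared behavior. Consider $\rho=\rho_sF(\gamma h)$, with an $L$-independent $F>0$ equal to $1+y$ near $y=0$. Its perturbation series is that of the linear model to all orders. Suppose that $y^{-1}\ln F(y)$ tends to $0$ as $y\to+\infty$ and to $b\ge0$ as $y\to-\infty$. Then $\Phi(a)=b\gamma\min(a,0)$, so $\Upsilon=L^{o(1)}$ and $z=2\max(1,b\gamma)$. In these models the weak-disorder anomaly is at most a subpolynomial correction. Measuring the full distribution of the local stiffness would distinguish them from (4).

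The square root in (16) comes from the same kind of optimization as in the KPZ relation of Liouville gravity [12]. The spectra differ, however: when the random factor weights the measure rather than the stiffness, Weyl's law remains linear [13].

Our results concern the effective theory (1) at large $L$. We do not derive that theory from the frustrated Heisenberg Hamiltonian, and we do not control corrections at the sizes $L\le90$ studied in Ref. [4]. That work left open whether higher loops could enlarge its small prediction for $z-2$. For the asymptotic exponent of the model (4), Eq. (15) shows that they do not.

## End Matter

### Gaussian bounds and conductances

Random bounds below hold with probability tending to one. Constants $C$ and $c>0$ do not depend on $L$.

We use two standard facts about centered Gaussian fields of variance at most $v$, with $v\ge1$ [14].

1. A functional that is $B$-Lipschitz in the supremum norm has variance at most $B^2v$.
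2. If the gradient has bounded variance, the maximum modulus over a region of diameter $O(L)$ is at most $C\sqrt{v\ell}$, except with probability $O(1/L)$.

Let $M$ be the power of two in $[\ell^2,2\ell^2)$. For dyadic $r/M\le r'\le r$ and $|x-y|\le10r$, the difference $h_{r'}(x)-h_r(y)$ has variance at most $\ln M+C$. Only $O(\ell^2)$ distinct pairs of fields occur. The second fact therefore gives, uniformly,

$$|h_{r'}(x)-h_r(y)|\le C\sqrt{\ell\ln\ell}=o(\ell).\tag{19}$$

In a generation with $0<\tau\le2$, the probability that $|h_r|>(\tau+\epsilon)\ell$ at some center is at most $2L^{\tau-(\tau+\epsilon)^2/\tau}\le2L^{-2\epsilon}$. Combined with (19), this gives, for all generations,

$$\max_x|h_r(x)|\le(\bar\tau+o(1))\,\ell .\tag{20}$$

Only the values of $\Phi$ on $[-3,3]$ matter, and $\rho_r$ varies by a factor $L^{o(1)}$ over distances $10r$.

For a simply connected domain with two boundary arcs as electrodes, write $G[\rho]$ for the conductance. We use three classical properties [5,15].

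- $G$ is conformally invariant, with $\rho$ transported as a scalar.
- Exchanging the electrodes with the free sides and replacing $\rho$ by $1/\rho$ turns $G$ into $1/G$. This is duality.
- If $\Gamma$ runs over the curves joining the electrodes, then

$$G[\rho]=\inf\left\{\int\rho w^2:\ w\ge0,\ \int_\Gamma w\,ds\ge1\ \text{for all }\Gamma\right\}.\tag{21}$$

In particular, $\inf_\Gamma(\int_\Gamma w\,ds)^2\le G^{-1}\int\rho w^2$ for every $w\ge0$.

### Conductance of one brick

Let $Y$ be the planar version of (2), with scales $u_0\le u\le1$, where $u_0\ge1/L$. We show that a $3\times1$ brick satisfies

$$\mathbb P\big(G_\perp[e^{\beta Y}]>L^\epsilon\big)=\mathbb P\big(G_\parallel[e^{\beta Y}]<L^{-\epsilon}\big)\to0\tag{22}$$

for every $\epsilon>0$, uniformly in $u_0$ and in bounded $\beta$. The equality follows from duality and $Y\to-Y$. This is a continuum analogue of an estimate of Ref. [6]. We follow the conformal method of Refs. [7,16].

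Consider first the unit disk with electrodes $\pm A$, where $A=\{e^{i\alpha}:|\alpha|\le\pi/4\}$. Duality, a quarter turn, and $Y\to-Y$ show that $\ln G_{\rm disk}[e^{\beta Y}]$ has a symmetric law. It is $|\beta|$-Lipschitz in $Y$, so its variance is at most $\beta^2\ell$. It is therefore $o(\ell)$.

Next let $\psi$ be conformal on a neighborhood of the closed disk. The map $(y,u)\mapsto(\psi(y),|\psi'(y)|u)$ preserves $d^2y\,du/u^3$. It pulls $W$ back to a white noise, which we extend independently to define a copy $Y'$ of $Y$. In terms of this noise, the kernel of $Y\circ\psi$ at small $u$ is

$$\kappa\!\left(\frac{\psi(x)-\psi(y)}{|\psi'(y)|u}\right)=\kappa\!\left(\frac{x-y}u\right)+O(u),\tag{23}$$

because $\kappa$ is radial. Both kernels vanish unless $|x-y|\le Cu$. The mismatch of the cutoffs and the scales of order one occupy a bounded range of $\ln u$. Hence $Y\circ\psi-Y'$ has variance $O(1)$, and its gradient has variance $O(L^2)$. After rescaling lengths by $L$, the second Gaussian fact bounds it by $C\sqrt\ell$. Thus $\ln G_{\rm disk}[e^{\beta Y\circ\psi}]=o(\ell)$.

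Finally, center on the brick an ellipse of semiaxes $2$ and $1/4$, aligned with it. Every curve joining the long sides of the brick crosses the ellipse between the two closed arcs that lie in the brick.

For any pair of points, one on each arc, some conformal map of the disk onto the ellipse sends $\pm1$ to that pair. It extends across the analytic boundary. By compactness, a fixed finite family $\psi_j$ suffices for every pair to lie in some $\psi_j(A)\times\psi_j(-A)$. Inserting in (21) the maximum of the corresponding optimal weights gives

$$G_\perp[e^{\beta Y}]\le\sum_jG_{\rm disk}[e^{\beta Y\circ\psi_j}],$$

which proves (22).

### Conductance of all bricks

We now prove (7). Changing $\ln\rho$ by at most $\epsilon\ell$ changes every conductance by at most a factor $L^\epsilon$. By uniform approximation, we may therefore assume in this subsection that $\rho=\rho_1$, and that $\Phi$ has two bounded derivatives.

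*A limited range of scales.* Fix an integer $m$. We claim that, for all dyadic $1\le r'\le r\le L$ with $r/r'\le2L^{1/m}$, and all bricks $R$ of width $r$,

$$G_\parallel[\rho_{r'}]\ge L^{-C/m^2}\rho_r(x_R),\qquad G_\perp[\rho_{r'}]\le L^{C/m^2}\rho_r(x_R),\tag{24}$$

where $C$ depends only on $\Phi$. The second bound follows from the first by duality and $\Phi\to-\Phi$. If $r/r'\le M$, the first follows from (19).

Otherwise, set $d=r/M$ and $Y=h_{r'}-h_d$, and condition on the noise at scales above $d$. This fixes $\beta=\Phi'(h_r(x_R)/\ell)$ without affecting $Y$. Cut $R$ into $3M\times M$ squares of side $d$. Call an interior square *open* if both the horizontal and the vertical brick centered on it satisfy

$$\max|Y|\le3\ell/m,\qquad G_\parallel[e^{\beta Y}]\ge L^{-1/m^2}.\tag{25}$$

Each square is open with probability tending to one, uniformly. For the second condition, this is (22) after rescaling. For the first, it is the argument of (20), applied to $O(L^{2/m})$ centers with variance at most $\ell/m$.

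On the bricks of an open square, (19) and Taylor's formula give

$$\ln\rho_{r'}=\ln\rho_r(x_R)+\beta Y+O(\ell/m^2).\tag{26}$$

These bricks therefore have $G_\parallel[\rho_{r'}]\ge L^{-C/m^2}\rho_r(x_R)$.

Suppose that no nearest-neighbor path of open squares crosses the interior grid lengthwise. Then there is a self-avoiding chain of $M-2$ closed squares, touching at sides or corners, that starts from a long side of that grid. There are at most $3M8^M$ such chains. Since $Y$ has range $d/2$ on the torus, each contains $cM$ squares with independent states. For large $L$ the failure probability is at most $e^{-M}\le e^{-\ell^2}$. A union bound over the $O(L^2\ell)$ choices of $R$ and $r'$ shows that an open path exists in every case.

Take one lengthwise crossing curve in each brick along this path. The two curves of an open square intersect, and they meet the curves of the next square. Their union, which has at most $6M^2$ pieces, joins the ends of $R$. Choosing each piece nearly optimally, we obtain for every $w\ge0$

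$$\inf_\Gamma\Big(\int_\Gamma w\,ds\Big)^2\le\frac{36M^4L^{C/m^2}}{\rho_r(x_R)}\int_R\rho_{r'}w^2 .$$

Since $M=L^{o(1)}$, Eq. (21) gives (24).

*Iteration.* Assume that all bricks of width $r'$ satisfy $G_\perp[\rho]\le\Lambda\rho_{r'}(x_R)$. Let $Q$ be a square of side $r'$, and $3Q$ the concentric square of triple side. The ring $3Q\setminus Q$ is covered by four bricks. In each, take the optimal potential equal to $0$ on the outer long side and $1$ on the inner one, and extend it by $1$ to the rest of $3Q$.

The minimum of these four functions, extended by zero, is a function $\eta_Q\ge0$ supported in $3Q$, with

$$\eta_Q=1\ \text{on }Q,\qquad\int\rho|\nabla\eta_Q|^2\le L^{o(1)}\Lambda\,\rho_{r'}(x_Q).\tag{27}$$

Now let $R$ have width $r\ge2r'$, and let $\theta$ be its optimal potential for $G_\perp[\rho_{r'}]$. For $Q\subset R$, let $\theta_Q$ be the electrode value if $Q$ touches an electrode, and the mean of $\theta$ on $Q$ otherwise. The function

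$$\tilde\theta=\sum_{Q\subset R}\theta_Q\eta_Q\Big/\sum_{Q\subset R}\eta_Q$$

has the correct electrode values, and its denominator is at least one.

On $Q$, the gradient $|\nabla\tilde\theta|$ is at most $\sum_{Q'}|\nabla\eta_{Q'}|$ times the oscillation of the numbers $\theta_{Q'}$, where $Q'\subset3Q\cap R$. By the ordinary Poincaré inequality, the square of this oscillation is at most $C\int_{3Q\cap R}|\nabla\theta|^2$. Using (19) and (27), and summing over $Q$, we find

$$G_\perp[\rho]\le L^{o(1)}\Lambda\,G_\perp[\rho_{r'}].\tag{28}$$

For widths at most one, (19) gives $\Lambda=L^{o(1)}$. Any larger width is reached in at most $m$ applications of (24) and (28), so $\Lambda\le L^{C/m+o(1)}$ at every scale. Since $m$ is arbitrary, the bound on $G_\perp$ in (7) follows. Duality and $\Phi\to-\Phi$ give the bound on $G_\parallel$.

### From conductances to frequencies

We adapt the counting of eigenvalues by dyadic partitions, due to Birman and Solomyak and to Fefferman and Phong [17]. Since $\Omega_Q\ge L^{-C}r^{-2}$, soft squares occur only in the first $O(\ell)$ generations.

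*Lower bound in (9).* Take the squares that are soft at frequency $L^{-\epsilon}\omega$. Replace each of the at most 21 squares of side larger than $L/8$ by a subsquare of side $L/8$. By (19), this changes $\Omega_Q$ by a factor $L^{o(1)}$.

Sort the squares by generation and by their two grid coordinates modulo 8. One class contains a fraction $1/(C\ell)$ of them. Its functions $\eta_Q$ have disjoint supports, which cover at most $9/64$ of the torus.

By (7) and (27), any linear combination of these functions has Rayleigh quotient at most $L^{-\epsilon+o(1)}\omega$. By the Cauchy–Schwarz inequality, subtracting its mean leaves at least $55/64$ of its squared norm. The min–max principle gives the lower bound.

*Upper bound in (9).* Let $P$ be a dyadic square, and $U$ the union of the squares contained in $P$ that are soft at frequency $\omega$. For a smooth real function $\phi$, write $E_Q=\int_Q\rho|\nabla\phi|^2$. We prove that

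$$\min_{c_0}\int_{P\setminus U}|\phi-c_0|^2\le L^{o(1)}E_P/\omega ,\tag{29}$$

uniformly in $P$ and $\phi$.

The upper, lower, left, and right halves of a square $Q$ are each part of a brick of width $r/2$. By (7) and (19), their lengthwise conductances are at least $L^{-o(1)}\rho_r(x_Q)$. Apply (21) with $w=|\nabla\phi|$ to choose a lengthwise crossing of each half. The union $K_Q$ of the four curves is connected, and the oscillation of $\phi$ on it is at most

$$d_Q=L^{o(1)}\big[E_Q/\rho_r(x_Q)\big]^{1/2}.$$

If $Q'$ is a quadrant of $Q$, then $K_Q$ crosses $Q'$ horizontally and $K_{Q'}$ crosses it vertically. The two sets therefore intersect. Let $c_0$ be a value of $\phi$ on $K_P$. Following the nested squares that shrink to $x$, we obtain

$$|\phi(x)-c_0|\le\sum_{Q:\ x\in Q\subseteq P}d_Q .$$

For $x\notin U$, none of these squares is soft. One generation contributes to the $L^2(P\setminus U)$ norm at most

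$$L^{o(1)}\Big(\sum_{Q\text{ not soft}}E_Q/\Omega_Q\Big)^{1/2}\le L^{o(1)}(E_P/\omega)^{1/2}.$$

After $O(\ell)$ generations, the bound $\Omega_Q\ge L^{-C}r^{-2}$ makes these contributions decay geometrically. Summing them proves (29).

Now start from the whole torus, and split a square into quadrants whenever it contains a soft square, itself included. There are $T\le C\ell\,\mathcal S(\omega)$ splittings. They leave $1+3T$ cells, none of which contains a soft square.

By (29), a function with zero mean on every cell has Rayleigh quotient at least $L^{-o(1)}\omega$. At most $1+3T$ eigenvalues lie below this value, and one of them is $\omega_0=0$. This completes the proof of (9).

### Counting soft squares

The function $z(\nu)$ is continuous and strictly decreasing, because $1/2\le\partial_\nu\tau_\nu\le1$.

*Lower bound on $\omega_n$.* Fix $\nu'\ge0$ and take $\omega=L^{-z(\nu')-\epsilon}$. For a square in generation $\tau$, let $a$ be $h_r(x_Q)/\ell$ truncated to $[-\bar\tau,\bar\tau]$. By (20), the truncation changes it by $o(1)$. If the square is soft, then $2-\tau-\Phi(a)>z(\nu')$, and hence $\tau<\tau_{\nu'}(a)$.

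For $\nu'=0$ this is impossible, since $\tau_0(a)=|a|\le\tau$. For $\nu'>0$ and $\tau>\nu'$, it requires $h_r(x_Q)^2>\bar\tau(\tau-\nu')\ell^2$, an event of probability at most $2L^{\nu'-\tau}$. Each generation thus has at most $2L^{\nu'}$ candidates on average. Markov's inequality gives

$$\mathcal S(L^{-z(\nu')-\epsilon})\le L^{\nu'+o(1)},\qquad\mathcal S(L^{-z(0)-\epsilon})=0 .\tag{30}$$

Use (9) with $\nu'\uparrow\nu$ if $\nu>0$, and with $\nu'=0$ if $\nu=0$. This yields $\omega_n\ge L^{-z(\nu)-o(1)}$.

*Upper bound on $\omega_n$.* Fix $\tau>0$ and $|a|<\bar\tau$. We show that at least $L^{D(\tau,a)-o(1)}$ squares of side comparable to $L^{1-\tau/2}$ satisfy $|h_r(x_Q)-a\ell|\le\epsilon\ell$. The case $\tau>2$ follows from $\tau=2$ by subdividing unit squares and using (19). For $\tau\le2$ we use the multiscale second-moment method [11,18].

Choose a large integer $k$ and dyadic lengths $r_i$ comparable to $L^{1-i\tau/2k}$, for $i=1,\dots,k$. Retain all squares of side $r_1$. Inside a retained square of side $r_{i-1}$, retain a square of side $r_i$ if $h_{r_i}-h_{r_{i-1}}$ at its center lies within $1$ of $a\ell/k$.

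Each parent has $B=L^{\tau/k+o(1)}$ children. The increment has variance $\tau\ell/2k+O(1)$, so the mean number retained is $\mu=L^{D/k+o(1)}$, with $D>0$. Conditionally on the coarser levels, nonadjacent parents have independent offspring.

Given $Z$ parents, the number of retained children thus has mean $Z\mu$ and variance at most $9ZB\mu$. Inductively $Z\ge L^{\tau/k-o(1)}$, so the relative variance $9B/(Z\mu)$ tends to zero. Chebyshev's inequality, applied at each level, leaves at least $L^{D-o(1)}$ squares at the end. By (19) and (20), they have $h_{r_k}(x_Q)=a\ell+O(\ell/k)$, as required.

Now take $|a|<2$ close to a maximizer in (12), and $\tau$ slightly larger than $\tau_\nu(a)$. Then $|a|<\bar\tau$ and $D(\tau,a)>\nu$. For every $\epsilon>0$ there is therefore a $c>0$ such that $\mathcal S(L^{-z(\nu)+\epsilon})\ge L^{\nu+c}$. Equation (9) gives $\omega_n\le L^{-z(\nu)+2\epsilon}$, which completes the proof of (12).

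### Extent of the lowest mode

Assume that $a_*$ is unique, fix a small $\delta>0$, and take $\omega=L^{-z+\epsilon}$. With $a$ truncated as above, a soft square satisfies

$$z-2\epsilon\le2-\tau-\Phi(a)\le2-|a|-\Phi(a)\le z .$$

For small $\epsilon$, this forces $a$ close to $a_*$, and $\tau$ within $\delta/3$ of $|a_*|$. Since $z(\delta/6)<z$, Eq. (30) also gives $\mathcal S(\omega)\le L^{\delta/3}$ for small $\epsilon$. The union $U$ of the soft squares therefore has area at most $L^{2-|a_*|+2\delta/3}$.

If $a_*=0$, the concentration statement is trivial. Otherwise $|U|=o(L^2)$. Since $\omega_1/\omega=L^{-\epsilon+o(1)}$, Eq. (29) on the whole torus gives $\|\phi_1-c_0\|_{L^2(U^c)}=o(1)$. The conditions $\int\phi_1=0$ and $|\int_U\phi_1|\le|U|^{1/2}=o(L)$ then imply $c_0=o(1/L)$. Hence $U$ carries weight $1-o(1)$.

Conversely, take a generation of squares of area comparable to $L^{2-|a_*|-\delta/2}$. None of them contains a soft square. By (29), $\phi_1$ is within $o(1)$ in $L^2$ of a function that is constant on each of them. The squared modulus of that function is at most $CL^{-2+|a_*|+\delta/2}$. A set of area at most $L^{2-|a_*|-\delta}$ therefore carries weight $o(1)$.
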